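\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\ob}{ob}

\newcommand{\co}{\colon\thinspace}
\newcommand{\ra}{\rightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cat}{\mathit{Cat}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\br}{\mathsf{Br}^{\!+}}
\newcommand{\OCat}{\cO\text{-}\Cat}
\newcommand{\OS}{N\cO\text{-}\cS}

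\title{Algebras over categorical operads and their homotopy colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $\Sigma$-free operad in categories, we prove that the homotopy colimit of Fiedorowicz, Stelzer and Vogt has the correct homotopy type once an explicit resolution is applied objectwise. Without the resolution the comparison map is always $2$-connected, and this bound is sharp. For a large class of operads, including those for weak braided, braided, iterated and symmetric monoidal categories, the resolved construction is the derived colimit in a Thomason type model structure which is Quillen equivalent to that on simplicial algebras.
\end{abstract}

\maketitle

\section{Introduction}
Categories with an operad action are a standard source of structured spaces. The nerves of permutative, braided monoidal and $n$-fold monoidal categories are $E_\infty$, $E_2$ and $E_n$ spaces respectively. To do homotopy theory on the categorical side one needs homotopy colimits. These were constructed by Thomason \cite{Tho82} for permutative categories, and by Fiedorowicz, Stelzer and Vogt \cite{FSV13} for algebras over any $\Sigma$-free $\Cat$-operad $\cO$. The construction was shown to have the correct homotopy type when $\cO$ satisfies a factorization condition, which has to be checked one operad at a time. This is done in \cite{FSV13} for the three structures just mentioned, and by Solberg \cite{Sol14} for the operad $\br$ of weak braided monoidal categories. It was later proved in \cite{FSV16} that categorical and topological algebras have equivalent homotopy categories for every $\Sigma$-free operad, by an argument which bypasses the homotopy colimit.

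In this paper we treat the homotopy colimit for all $\Sigma$-free operads. For a diagram $X$ of $\cO$-algebras let
$$\tau_X\co \hocolim^{N\cO}NX\ra N(\hocolim^{\cO}X)$$
be the comparison map, see Subsection~\ref{subsection hom}. Its source involves an objectwise cofibrant replacement. We make a corresponding replacement in the target, using a natural weak equivalence $Q\ra\id$ of $\cO$-algebras defined in Subsection~\ref{subsection Q}. The following is our main result, Theorem~\ref{theorem main}.

\begin{theorem*}
For every $\Sigma$-free $\Cat$-operad $\cO$ and every diagram $X$ of $\cO$-algebras there are natural weak equivalences of $N\cO$-algebras
$$\hocolim^{N\cO}NX\xleftarrow{\ \sim\ }\hocolim^{N\cO}NQX\xrightarrow{\ \sim\ } N(\hocolim^{\cO}QX).$$
The map $\tau_X$ itself is always $2$-connected. It is a weak equivalence if the factorization categories of $\cO$ have cofiltered components, but in general it is not injective on $\pi_2$.
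\end{theorem*}

The factorization condition asks for an initial object in each of these components. The theorem therefore contains \cite[Theorem~6.10]{FSV13} for strict diagrams and, given Solberg's lemmas on braid monoids, \cite[Theorem~3.2]{Sol14}. Its last assertion shows that the hypothesis in \cite{FSV13} cannot simply be deleted.

As explained in the introduction of \cite{FSV13}, Thomason's model structure on $\Cat$ \cite{Tho80} is not monoidal, so the general theory of operads gives no model structure on $\cO$-algebras. Pavlov \cite{Pav22} has constructed model structures on monoids, modules and enriched categories over Thomason's. To our knowledge none was available for permutative, braided, weak braided or $n$-fold monoidal categories with $n\geq 2$. These cases are covered by Theorem~\ref{theorem model}, which includes the following.

\begin{theorem*}
Let $\cO$ be a $\Sigma$-free $\Cat$-operad such that $\cO(0)$ has exactly one object. Then Thomason's model structure lifts to $\cO$-algebras, the result is Quillen equivalent to the category of $N\cO$-algebras, and $\hocolim^{\cO}Q$ is the left derived functor of the colimit.
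\end{theorem*}

For $\br$ this strengthens the equivalence of localized categories in \cite[Corollary~3.3]{Sol14} to a Quillen equivalence with $E_2$ spaces.

\subsection{Organization}
Section~\ref{section algebras} contains definitions, examples and the construction of $Q$. The theorems are stated and proved in Section~\ref{section hocolim}. Both rest on Proposition~\ref{prop key}, an operadic version of Thomason's theorem on pushouts along Dwyer maps.

\section{Algebras over categorical operads}\label{section algebras}
We write $\cS$ for simplicial sets and $N\co\Cat\ra\cS$ for the nerve. A functor is a weak equivalence if its nerve is one. An operad in $\Cat$ or $\cS$ is \emph{$\Sigma$-free} if $\Sigma_k$ acts freely on the objects, respectively vertices, in each arity $k$. Throughout, $\cO$ is a $\Sigma$-free $\Cat$-operad and $\OCat$ is the category of $\cO$-algebras and strict morphisms. It is locally presentable and tensored over $\Cat$, its filtered colimits are formed in $\Cat$, and its initial object is $\cO(0)$. The category $\OS$ of $N\cO$-algebras is a simplicial model category with weak equivalences and fibrations created in $\cS$ \cite[Theorem~7.1]{Rez02}.

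All free algebra functors are denoted by $F$. The nerve commutes with quotients by free group actions, see the proof of \cite[Lemma~2.8]{FSV16}, so $FNC\cong NFC$ for every category $C$.

We call $\cO$ \emph{strongly $\Sigma$-free} if its operad of objects $\ob\cO$ admits a morphism to a $\Sigma$-free operad of sets with exactly one nullary operation.

Given a map $\varphi\co\{1,\ldots,m\}\ra\{1,\ldots,n\}$, an element $b$ of $\cO(n)$ and an element $c=(c_j)$ of $\prod_j\cO(|\varphi^{-1}(j)|)$, let $b*c\in\cO(m)$ be the operadic composite in which $c_j$ receives the inputs $\varphi^{-1}(j)$. For objects $a\in\cO(m)$ and $b\in\cO(n)$, the \emph{factorization category} $\cC(a,b,\varphi)$ has as objects the pairs $(c,\alpha\co a\ra b*c)$. A morphism $(c,\alpha)\ra(c',\alpha')$ is a morphism $\gamma\co c\ra c'$ with $\alpha'=(b*\gamma)\alpha$. Up to a permutation of the inputs of $a$, these are the categories of \cite[Section~6]{FSV13}. We say that $\cO$ satisfies the \emph{weak factorization condition} if all their connected components are cofiltered.

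\begin{example}
If $\cO(0)$ has exactly one object, then $\cO$ is strongly $\Sigma$-free. This applies to $\br$, and to the operads for permutative, braided strict monoidal and $n$-fold monoidal categories \cite{BFSV03}. The operads for non-strict monoidal, weak braided, braided and symmetric monoidal categories are also strongly $\Sigma$-free, since their operads of objects map to the associative operad.
\end{example}

\begin{example}
Each component of a factorization category of $\br$ has an initial object \cite[Lemmas~3.7 and~3.8]{Sol14}. Let $M$ be the ordered monoid $\{0\}\cup(1,\infty)$ under addition, and put $\cO(k)=\br(k)\times M^k$, with $(b*c)_i=b_{\varphi(i)}+c_i$ in the second factor. This is an $E_2$ operad, because $M$ has a least element. Its factorization categories are products of those of $\br$ with totally ordered sets, so the weak factorization condition holds. The factorization condition of \cite{FSV13} fails, since for $m=n=1$, $a=3$ and $b=2$ we get the poset $(1,\infty)$.
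\end{example}

\begin{example}\label{example gamma}
Let $\Gamma$ be a non-trivial abelian group, viewed as a category with one object. Put $\br_\Gamma(k)=\br(k)\times\Gamma$, where operadic composition adds up the components in $\Gamma$. This operad is strongly $\Sigma$-free. It will provide our counterexample.
\end{example}

\subsection{Enveloping operads}
We recall some standard facts, valid for operads in sets, $\Cat$ and $\cS$, see \cite[Section~1]{BM09}. An $\cO$-algebra $X$ has an enveloping operad $\cO_X$ with $\cO_X(0)=X$, whose algebras are the $\cO$-algebras under $X$. An operad map $\cO_X\ra\cP$ is the same as an operad map $\cO\ra\cP$ together with an $\cO$-algebra map $X\ra\cP(0)$. The enveloping operad of the initial algebra is $\cO$. The coproduct of $X$ with a free algebra is
\begin{equation}\label{eq envelope}
X\sqcup FS=\coprod_{n\geq0}\cO_X(n)\times_{\Sigma_n}S^n .
\end{equation}
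For $S=\{1,\ldots,k\}$, the summand in which each element of $S$ occurs exactly once is $\cO_X(k)$.

Given an operad $\cP$ and maps $B\leftarrow A\ra\cP(0)$, let $\cP[B,A]$ be the pushout of $\cP$-algebras $\cP(0)\sqcup_{FA}FB$. Thus a pushout $X\sqcup_{FA}FB$ of $\cO$-algebras is $\cO_X[B,A]$. Let $\partial B^k\ra B^k$ be the $k$-fold pushout product of $A\ra B$. The underlying object of $Y=\cP[B,A]$ is the colimit of a sequence $\cP(0)=Y_0\ra Y_1\ra\cdots$ with pushouts
\begin{equation}\label{eq filtration}
\vcenter{\xymatrix{
\cP(k)\times_{\Sigma_k}\partial B^k\ar[r]\ar[d]&Y_{k-1}\ar[d]\\
\cP(k)\times_{\Sigma_k}B^k\ar[r]&Y_k,}}
\end{equation}
see \cite[Section~12]{EM06} and \cite[Proposition~7.32]{Har10}. The lower map is given by the action of $\cP$, and the upper map substitutes the entries lying in $A$ into the operation.

\subsection{Dwyer extensions and the resolution}\label{subsection Q}
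A full subcategory $A\subseteq B$ is a \emph{sieve} if every morphism with target in $A$ has its source in $A$. Its \emph{complement} is the full subcategory on the remaining objects. A sieve is a \emph{Dwyer map} \cite{Tho80} if each comma category $A/b$ is either empty or has a terminal object, which we then write as $rb\ra b$. Dwyer maps are closed under coproducts and under products with a fixed category. A \emph{Dwyer extension} of an $\cO$-algebra $X$ is a pushout $X\sqcup_{FA}FB$ with $A\subseteq B$ a Dwyer map. A \emph{Dwyer algebra} is one obtained from $\cO(0)$ by finitely many Dwyer extensions.

Let $G=\mathrm{Ex}^2N\co\Cat\ra\cS$ and let $\kappa$ be its left adjoint. The functor $G$ preserves limits, coproducts and filtered colimits, and there is a natural weak equivalence $N\ra G$ which is bijective on vertices. For an $\cO$-algebra $X$ we regard the $G\cO$-algebra $GX$ as an $N\cO$-algebra. For a subcomplex $K\subseteq\Delta^i$, the category $\kappa K$ is the poset of non-empty chains of faces of $K$. The inclusion $\kappa K\subseteq\kappa\Delta^i$ is a Dwyer map and the unit $K\ra G\kappa K$ is a weak equivalence \cite{Tho80}.

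Fix a small category $\cL$. A diagram $Y\co\cL\ra\OCat$ is \emph{cellular} if it is the colimit of diagrams $Y^0\ra Y^1\ra\cdots$, where $Y^0$ is initial and $Y^{n+1}=Y^n\sqcup_{FA_n}FB_n$ with
\begin{equation}\label{eq cells}
A_n=\coprod_{i\geq0}S_{n,i}\times\kappa\partial\Delta^i,\qquad
B_n=\coprod_{i\geq0}S_{n,i}\times\kappa\Delta^i
\end{equation}
for some functors $S_{n,i}$ from $\cL$ to sets. These functors are not required to be free.

The resolution $q\co QX\ra X$ of an algebra $X$ is given by Quillen's small object argument. Put $Q^0X=\cO(0)$. Given $Q^nX\ra X$, let $S_{n,i}$ be the set of commutative squares of functors from $\kappa\partial\Delta^i\ra\kappa\Delta^i$ to $Q^nX\ra X$, and put $Q^{n+1}X=Q^nX\sqcup_{FA_n}FB_n$. Finally let $QX=\colim_n Q^nX$. The posets $\kappa\partial\Delta^i$ are finite, so $Gq$ is a trivial fibration and $q$ is a weak equivalence. Every step is functorial in $X$. Hence applying $Q$ objectwise to any diagram gives a cellular diagram.

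\section{Homotopy colimits of algebras over categorical operads}\label{section hocolim}
A \emph{lax morphism} of $\cO$-algebras is a functor $f$ with morphisms
$$\bar f\co a(fx_1,\ldots,fx_n)\ra f(a(x_1,\ldots,x_n))$$
which are natural in $a\in\cO(n)$ and the $x_i$, equivariant, and compatible with the composition and unit of $\cO$. A \emph{$2$-cell} between lax morphisms is a natural transformation commuting with these structure maps. A \emph{lax cocone} on $X\co\cL\ra\OCat$ consists of lax morphisms $k_l\co X(l)\ra Y$ and $2$-cells $k_l\Rightarrow k_{l'}X(\lambda)$ for $\lambda\co l\ra l'$, compatible with composition and identities. The algebra $\hocolim^{\cO}_\cL X$ of \cite[Section~4]{FSV13} carries the universal lax cocone: every other one is obtained from it by composition with a unique strict morphism.

Every algebra $X$ has a lax morphism $j\co X\ra X^\sharp$ such that composition with $j$ is an isomorphism from the category of strict morphisms $X^\sharp\ra Y$ and $2$-cells to the category of lax morphisms $X\ra Y$ and $2$-cells \cite[Theorem~3.13]{BKP89}. Let $p\co X^\sharp\ra X$ be the strict morphism with $pj=\id$. Both $j$ and $p$ are natural for strict morphisms, and $p$ is a weak equivalence; a proof is included in Lemma~\ref{lemma sharp}. For a diagram $Y$ put $\Phi Y=(-/\cL)\otimes_\cL Y$. Then $\Phi$ is a colimit preserving $2$-functor, and comparing universal properties gives
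$$\hocolim^{\cO}_\cL X\cong\Phi(X^\sharp).$$

\subsection{The homotopy type of the homotopy colimit}\label{subsection hom}
Let $R$ be a cofibrant replacement functor on $\OS$. The homotopy colimit $\hocolim^{N\cO}_\cL W$ of a diagram $W$ in $\OS$ is $N(-/\cL)\otimes_\cL RW$, and up to natural weak equivalence any other objectwise cofibrant replacement may be used \cite[Chapters~18 and~19]{Hir03}. For a diagram $Y$ in $\OCat$, the natural maps $NC\otimes NX\ra N(C\otimes X)$ give
$$\sigma_Y\co N(-/\cL)\otimes_\cL RNY\ra N(-/\cL)\otimes_\cL NY\ra N\Phi Y .$$
Using $RN(X^\sharp)$ as the cofibrant replacement of $NX$, we obtain the comparison map
$$\tau_X=\sigma_{X^\sharp}\co\hocolim^{N\cO}_\cL NX\ra N(\hocolim^{\cO}_\cL X),$$
compare \cite[Section~6]{FSV13}.

\begin{theorem}\label{theorem main}
Let $\cO$ be a $\Sigma$-free $\Cat$-operad and let $X\co\cL\ra\OCat$ be a diagram.
\begin{enumerate}
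\item[(i)] The map $\tau_{QX}$ is a weak equivalence. Hence the square
$$\xymatrix{(\OCat)^\cL\ar[r]^N\ar[d]_{\hocolim^{\cO}_\cL Q}&(\OS)^\cL\ar[d]^{\hocolim^{N\cO}_\cL}\\
\OCat\ar[r]^N&\OS}$$
commutes up to natural weak equivalences of $N\cO$-algebras.
\item[(ii)] The map $\tau_X$ is $2$-connected, that is, bijective on $\pi_0$ and $\pi_1$ and surjective on $\pi_2$. It is a weak equivalence if $\cO$ satisfies the weak factorization condition.
\item[(iii)] Let $\cO=\br_\Gamma$, let $\cL$ be discrete with two objects and let $X$ be the terminal diagram. Then the target of $\tau_X$ is $2$-connected, while $\pi_2$ of its source surjects onto $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The map $\tau_X$ is a weak equivalence for all $X$ in $(\OCat)^\cL$ if and only if $\hocolim^{\cO}_\cL$ takes objectwise weak equivalences to weak equivalences.
\end{corollary}

\begin{proof}
The source of $\tau$ preserves weak equivalences, so the condition is necessary. It is sufficient by (i) and the naturality of $\tau$ with respect to $q\co QX\ra X$.
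\end{proof}

\begin{theorem}\label{theorem model}
Let $\cO$ be strongly $\Sigma$-free.
\begin{enumerate}
\item[(i)] The category $\OCat$ has a right proper combinatorial model structure in which $f$ is a weak equivalence or a fibration if and only if $Gf$ is one.
\item[(ii)] The functor $G\co\OCat\ra\OS$ is a right Quillen equivalence.
\item[(iii)] The functor $\hocolim^{\cO}_\cL Q$ is the left derived functor of $\colim_\cL$. Under the weak factorization condition, so is $\hocolim^{\cO}_\cL$.
\end{enumerate}
\end{theorem}

We do not know whether this model structure exists for every $\Sigma$-free operad. The proofs of the two theorems are given at the end of the section.

\subsection{Analysis of Dwyer extensions}
Thomason proved that the nerve takes pushouts along Dwyer maps to homotopy pushouts \cite[Proposition~4.3]{Tho80}. This cannot be applied to \eqref{eq filtration}, because $\partial B^2\subseteq B^2$ fails to be a Dwyer map already for $A=\{0\}$ and $B=\{0<1\}$. Nevertheless the following holds.

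\begin{proposition}\label{prop key}
Let $\cP$ be a $\Sigma$-free $\Cat$-operad, $A\subseteq B$ a Dwyer map and $f\co A\ra\cP(0)$ a functor. Then the natural map $(N\cP)[NB,NA]\ra N(\cP[B,A])$ is a weak equivalence.
\end{proposition}

We need two lemmas. The first concerns pushouts along arbitrary sieves.

\begin{lemma}\label{lemma sieve}
Let $C\subseteq D$ be a sieve with complement $E$, let $g\co C\ra C'$ be a functor and let $D'=C'\sqcup_CD$. Then $C'$ is a sieve in $D'$ with complement $E$, and
\begin{equation}\label{eq hom}
D'(y,e)=\colim_{(x\ra e)\in C/e}C'(y,gx)\qquad\text{for }y\in C',\ e\in E.
\end{equation}
If $C/e\ra C'/e$ is a weak equivalence for every $e\in E$, then $NC'\sqcup_{NC}ND\ra ND'$ is a weak equivalence.
\end{lemma}

\begin{proof}
A functor $h\co D\ra T$ consists of functors on $C$ and on $E$ together with maps $D(x,e)\ra T(hx,he)$ natural in $x\in C$ and $e\in E$. It follows that the category described in the statement has the universal property of the pushout.

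A simplex of $ND$ is a chain in $C$ followed by a chain in $E$, one of which may be empty. Let $M_n\subseteq ND$ consist of the simplices whose part in $E$ is empty or lies in the $n$-skeleton of $NE$, so that $M_{-1}=NC$. Then $M_n$ is obtained from $M_{n-1}$ by attaching the join $N(C/e_0)\star\Delta^n$ along $N(C/e_0)\star\partial\Delta^n$, once for each non-degenerate simplex $e_0\ra\cdots\ra e_n$ of $NE$. The same holds for the corresponding filtration $M'_n$ of $ND'$, with $C'/e_0$ in place of $C/e_0$. Joins preserve weak equivalences. By induction and the gluing lemma, $NC'\sqcup_{NC}M_n\ra M'_n$ is a weak equivalence for every $n$, and we pass to the colimit.
\end{proof}

In the situation of Proposition~\ref{prop key}, put $Y=\cP[B,A]$ and let $V$ be the complement of $A$. Since $A$ is a sieve, $\partial(NB)^k$ is the nerve of the sieve in $B^k$ of tuples with at least one entry in $A$. Applying the left adjoint of $N$ shows that this sieve is $\partial B^k$. Thus
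$$C_k=\cP(k)\times_{\Sigma_k}\partial B^k\ \subseteq\ D_k=\cP(k)\times_{\Sigma_k}B^k$$
is a sieve with complement $\cP(k)\times_{\Sigma_k}V^k$. By Lemma~\ref{lemma sieve}, each $Y_k$ is a sieve in $Y$.

Fix objects $\eta\in\cP(k)$ and $w\in V^k$. We write $e$ both for their class in $D_k$ and for its image $\eta(w)$ in $Y_k$. Let $T$ be the set of indices $i$ such that $A/w_i$ is non-empty. For $I\subseteq T$, let $w_I$ be obtained from $w$ by replacing $w_i$ with $rw_i$ for all $i\in I$, and put $e_I=\eta(w_I)\in Y_{k-|I|}$. The morphisms $rw_i\ra w_i$ make these objects into a cube, with morphisms $e_{I'}\ra e_I$ for $I'\supseteq I$ and with last vertex $e_\emptyset=e$.

Let $J$ be the poset of non-empty subsets of $T$ under reverse inclusion. Since $\Sigma_k$ acts freely on $\cP(k)$, we have $C_k/e\cong\cP(k)/\eta\times\partial B^k/w$. Consider the functor
\begin{equation}\label{eq J}
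J\ra C_k/e,\qquad I\mapsto(\id_\eta,\,w_I\ra w).
\end{equation}
An object $(\xi\ra\eta,\,b\ra w)$ has exactly one morphism to the image of $I$ if $I\subseteq\{i\mid b_i\in A\}$, and none otherwise. So \eqref{eq J} is a right adjoint. In particular it is final and a weak equivalence.

\begin{lemma}\label{lemma lifts}
For every morphism $\phi\co y\ra e$ in $Y$ there is a subset $I(\phi)\subseteq T$ such that $\phi$ has exactly one lift along $e_I\ra e$ if $I\subseteq I(\phi)$, and none otherwise. If $k\geq1$ and $y\in Y_{k-1}$, then $I(\phi)$ is non-empty.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$ then $T$ is empty and there is nothing to prove. If $y\notin Y_{k-1}$ we take $I(\phi)=\emptyset$, since $Y_{k-1}$ is a sieve containing $e_I$ for all $I\in J$. Suppose then that $y\in Y_{k-1}$. By \eqref{eq hom} and the finality of \eqref{eq J},
$$Y(y,e)=\colim_{I\in J}Y(y,e_I).$$
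Hence the pairs $(I,\psi)$, with $I\in J$ and $\psi\co y\ra e_I$ a lift of $\phi$, form one connected component $\mathcal U$ of the category of elements of $I\mapsto Y(y,e_I)$. This is a poset, in which $(I',\psi')\leq(I,\psi)$ means that $I'\supseteq I$ and $\psi'$ lifts $\psi$.

Let $(I,\psi)\in\mathcal U$. We have $e_I=\eta'(w')$, where $w'=(w_i)_{i\notin I}$ and $\eta'\in\cP(k-|I|)$ is obtained by substituting $f(rw_i)$ into $\eta$ for $i\in I$. The cube associated with $(\eta',w')$ is the face $(e_{I'})_{I'\supseteq I}$ of our cube. By the induction hypothesis, the set of elements below $(I,\psi)$ has a least element, namely the unique lift of $\psi$ to $e_{I\cup I(\psi)}$.

We conclude as in \cite[Lemma~3.7]{Sol14}. Comparable elements of $\mathcal U$ have the same least element below them. As $\mathcal U$ is connected, it has a least element $(I(\phi),\psi_0)$. There is exactly one element above it for each non-empty subset of $I(\phi)$, and the lemma follows.
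\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop key}]
By Lemma~\ref{lemma lifts}, the composite $J\ra C_k/e\ra Y_{k-1}/e$ has the left adjoint $\phi\mapsto I(\phi)$. So $C_k/e\ra Y_{k-1}/e$ is a weak equivalence for every $e$ in the complement of $C_k$. Let $Z_k$ be the filtration \eqref{eq filtration} of $(N\cP)[NB,NA]$. Since $\cP$ is $\Sigma$-free, the map in question restricts to
$$Z_k=Z_{k-1}\sqcup_{NC_k}ND_k\ra NY_{k-1}\sqcup_{NC_k}ND_k\ra NY_k.$$
The second arrow is a weak equivalence by Lemma~\ref{lemma sieve}. The first is one by the gluing lemma and induction, starting from $Z_0=NY_0$. Passing to the colimit over $k$ completes the proof.
\end{proof}

\subsection{Iterated Dwyer extensions}
In order to apply Proposition~\ref{prop key} repeatedly we have to keep track of enveloping operads. The simplicial input is standard.

\begin{lemma}\label{lemma simplicial}
Let $\cP\ra\cP'$ be an aritywise weak equivalence of $\Sigma$-free simplicial operads. Let $(B,A)\ra(B',A')$ be a map of simplicial pairs which is a weak equivalence on both terms and is compatible with given maps $A\ra\cP(0)$ and $A'\ra\cP'(0)$. Then $\cP[B,A]\ra\cP'[B',A']$ is a weak equivalence.
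\end{lemma}

\begin{proof}
The simplicial set $\partial B^k$ is the union of $\partial B^{k-1}\times B$ and $B^{k-1}\times A$ along $\partial B^{k-1}\times A$. By induction, $\partial B^k\ra\partial (B')^k$ is a weak equivalence. An equivariant weak equivalence between free $\Sigma_k$-simplicial sets induces a weak equivalence on orbits. The claim now follows from \eqref{eq filtration} and the gluing lemma.
\end{proof}

A map of $N\cO$-algebras $Z\ra GX$ induces an operad map $(N\cO)_Z\ra G(\cO_X)$. We call $Z\ra GX$ a \emph{strong equivalence} if $\cO_X$ is $\Sigma$-free and this operad map is a weak equivalence in every arity. In that case $G(\cO_X)$ is $\Sigma$-free, and so is $(N\cO)_Z$, since it maps to $G(\cO_X)$. The map $N\cO(0)\ra G\cO(0)$ is a strong equivalence.

\begin{lemma}\label{lemma strong}
Let $Z\ra GX$ be a strong equivalence, let $X'=X\sqcup_{FA}FB$ be a Dwyer extension, and let $Z'=Z\sqcup_{FK}FK'$ for a simplicial pair $(K',K)$. Let $(K',K)\ra(GB,GA)$ be a weak equivalence on both terms, compatible with the attaching maps. Then the induced map $Z'\ra GX'$ is a strong equivalence.
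\end{lemma}

\begin{proof}
Put $\cP=\cO_X$. The map $Z'\ra GX'$ is the lower row of the diagram
$$\xymatrix{
&(N\cP)[NB,NA]\ar[r]\ar[d]&N(\cP[B,A])\ar[d]^{\sim}\\
(N\cO)_Z[K',K]\ar[r]&(G\cP)[GB,GA]\ar[r]&G(\cP[B,A]).}$$
The two maps into $(G\cP)[GB,GA]$ are weak equivalences by Lemma~\ref{lemma simplicial}, and the top map is one by Proposition~\ref{prop key}. Hence $Z'\ra GX'$ is a weak equivalence.

Let $S=\{1,\ldots,k\}$. The same argument applies to the Dwyer map $A\subseteq B\sqcup S$ and the pair $(K'\sqcup S,K)$, and shows that $Z'\sqcup FS\ra G(X'\sqcup FS)$ is a weak equivalence. This map preserves the number of occurrences of each element of $S$ in \eqref{eq envelope}. So its summand $(N\cO)_{Z'}(k)\ra G(\cO_{X'}(k))$ is a weak equivalence. Finally, the filtration of $X'\sqcup FS=\cP[B\sqcup S,A]$ gives
$$\ob\cO_{X'}(k)=\coprod_{n\geq0}\ob\cP(n+k)\times_{\Sigma_n}(\ob V)^n,$$
where $V$ is the complement of $A$ in $B$. The group $\Sigma_k$ acts freely on this set.
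\end{proof}

\begin{proposition}\label{prop pushout}
If $X$ is a Dwyer algebra, then the nerve takes the pushout square defining a Dwyer extension $X'=X\sqcup_{FA}FB$ to a homotopy pushout square in $\OS$.
\end{proposition}

\begin{proof}
First let $Z_1\ra GX$ and $Z_2\ra GX$ be weak equivalences with cofibrant sources. Factor $Z_1\sqcup Z_2\ra GX$ as a cofibration followed by a weak equivalence $Z_3\ra GX$. The maps $Z_i\ra Z_3$ are trivial cofibrations, and so are the maps $Z_i\sqcup FS\ra Z_3\sqcup FS$. By \eqref{eq envelope} they induce weak equivalences of enveloping operads. Thus if one cofibrant approximation of $GX$ is a strong equivalence, then all are. Call $X$ \emph{good} in that case. The initial algebra is good.

Suppose that $X$ is good. Choose a trivial fibration $Z\ra NX$ with $Z$ cofibrant, lift $NA\ra NX$ to $Z$, and put $Z'=Z\sqcup_{FNA}FNB$. This is a pushout of cofibrant objects along a cofibration, so it is cofibrant and a homotopy pushout. By Lemma~\ref{lemma strong} the composite $Z'\ra NX'\ra GX'$ is a strong equivalence. Since $FN\cong NF$, this proves the assertion for $X$. It also shows that $X'$ is good, so every Dwyer algebra is good.
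\end{proof}

\subsection{Analysis of cellular diagrams}
The next result contains the first part of Theorem~\ref{theorem main}.

\begin{proposition}\label{prop cellular}
If $Y$ is a cellular diagram, then $\tau_Y$ is a weak equivalence.
\end{proposition}

We first show that $Y^\sharp$ may be replaced by $Y$.

\begin{lemma}\label{lemma sharp}
The map $p\co X^\sharp\ra X$ is a weak equivalence for every algebra $X$. If $Y$ is a cellular diagram, then $\Phi p\co\Phi(Y^\sharp)\ra\Phi Y$ is a weak equivalence.
\end{lemma}

\begin{proof}
Let $X^\flat$ be the category of pairs $(z,\theta)$, where $\theta\co z\ra jpz$ is a morphism in $X^\sharp$ with $p\theta=\id$. A morphism $(z,\theta)\ra(z',\theta')$ is a morphism $\zeta\co z\ra z'$ with $\theta'\zeta=(jp\zeta)\theta$. We have $p\bar\jmath=\id$, and the axioms for the lax morphism $j$ show that
$$a\big((z_1,\theta_1),\ldots,(z_n,\theta_n)\big)=\big(a(z_1,\ldots,z_n),\ \bar\jmath\circ a(\theta_1,\ldots,\theta_n)\big)$$
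makes $X^\flat$ an $\cO$-algebra, functorially in $X$. The projection $u\co X^\flat\ra X^\sharp$ is strict, and the morphisms $\theta$ form a $2$-cell $u\Rightarrow jpu$. The functor $x\mapsto(jx,\id)$ with structure maps $\bar\jmath$ is a lax morphism $X\ra X^\flat$. It corresponds to a strict section of $u$, and so gives a natural transformation $\id\Rightarrow jp$. As $pj=\id$, the first claim follows.

Next we show that $pu\co X^\flat\ra X$ has canonical lifts against sieves. Let $A\subseteq B$ be a sieve, let $h\co B\ra X$ be a functor, and let $b\mapsto(z_b,\theta_b)$ be a lift of $h$ over $A$. Send an object $b\notin A$ to $(z_b,\theta_b)=(jhb,\id)$, and a morphism $\beta\co b\ra b'$ with $b'\notin A$ to $(jh\beta)\theta_b$. By the naturality of $\theta$ on $A$, this extends the lift to a functor on $B$. The extension is natural for strict morphisms in $X$, and for maps of pairs $(B,A)$ which preserve complements.

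The structure maps of the diagrams \eqref{eq cells} preserve complements. By induction on $n$ we therefore obtain compatible lifts $Y^n\ra Y^\flat$ of the maps $Y^n\ra Y$, and hence a section $t\co Y\ra Y^\flat$ of $pu$ in $(\OCat)^\cL$. Put $s=ut$. Then $ps=\id$, and $\theta t$ is a $2$-cell $spj=s\Rightarrow j$ which is natural in $l\in\cL$. By the universal property of $j$ it comes from a unique $2$-cell $sp\Rightarrow\id$, which is natural in $l$ by uniqueness. Since $\Phi$ is a $2$-functor, $\Phi s$ is a homotopy inverse of $\Phi p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop cellular}]
By Lemma~\ref{lemma sharp} and the naturality of $\sigma$, it suffices to show that $\sigma_Y$ is a weak equivalence. For $D\co\cL\ra\Cat$ we have $\Phi FD=F\int D$, where $\int D=(-/\cL)\times_\cL D$ is the Grothendieck construction. If $S$ is set valued and $C$ is a category, then
$$\textstyle\int(S\times C)=(\int S)\times C\qquad\text{and}\qquad N(-/\cL)\times_\cL S=N\!\int S.$$
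Let $D$ be one of $\emptyset$, $A_n$ and $B_n$. By these formulas the second map in the definition of $\sigma_{FD}$ is an isomorphism. The first is a weak equivalence, since $NFD=FND$ is objectwise cofibrant. So $\sigma_{FD}$ is a weak equivalence.

The formulas also show that $\int A_n\subseteq\int B_n$ is a Dwyer map. Since $\Phi$ preserves colimits, $\Phi Y^0$ is initial and $\Phi Y^{n+1}$ is a Dwyer extension of $\Phi Y^n$. Apply Proposition~\ref{prop pushout} to the Dwyer algebras $Y^n(l)$ and $\Phi Y^n$. As homotopy colimits in $\OS$ commute with each other, both the source and the target of $\sigma$ take the square defining $Y^{n+1}$ to a homotopy pushout. By induction $\sigma_{Y^n}$ is a weak equivalence for every $n$. Sequential colimits are preserved by $N$ and $\Phi$, and in $\OS$ they are homotopy colimits. Hence $\sigma_Y$ is a weak equivalence.
\end{proof}

\subsection{Analysis of the morphisms in the homotopy colimit}
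To compare the homotopy colimits of $QX$ and $X$, we present them as quotients of $2$-categories whose homotopy type depends only on that of the diagram. The presentation is a reformulation of the construction in \cite[Section~4]{FSV13}. Weber \cite{Web15} computes codescent objects from $2$-categories in a similar way.

For a diagram $X$ we define a $2$-category $\cH(X)$. An object $(a;l,x)$ consists of objects $a\in\cO(m)$, $l_i\in\cL$ and $x_i\in X(l_i)$ for $1\leq i\leq m$. For $b\in\cO(n)$, a $1$-cell $(a;l,x)\ra(b;l',x')$ is a tuple $(\varphi,\lambda,c,\alpha,\chi)$ consisting of
\begin{itemize}
\item a map $\varphi\co\{1,\ldots,m\}\ra\{1,\ldots,n\}$ and morphisms $\lambda_i\co l_i\ra l'_{\varphi(i)}$,
\item an object $(c,\alpha)$ of $\cC(a,b,\varphi)$,
\item morphisms $\chi_j\co c_j(\lambda x)\ra x'_j$ in $X(l'_j)$.
\end{itemize}
Here $c_j(\lambda x)$ is the value of $c_j$ on the objects $X(\lambda_i)x_i$ with $\varphi(i)=j$. Composition is given by
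$$(\psi,\mu,d,\beta,\omega)(\varphi,\lambda,c,\alpha,\chi)=\big(\psi\varphi,\ \mu\lambda,\ d*c,\ (\beta*c)\alpha,\ \omega\circ d(\mu\chi)\big).$$
There are $2$-cells only between $1$-cells with the same $\varphi$ and $\lambda$. A $2$-cell from $(c,\alpha,\chi)$ to $(c',\alpha',\chi')$ is a morphism $\gamma\co(c,\alpha)\ra(c',\alpha')$ in $\cC(a,b,\varphi)$ such that $\chi_j=\chi'_j\circ\gamma_j(\lambda x)$ for all $j$. Horizontal composition of $2$-cells is operadic composition. Let $hX$ be the category obtained by applying $\pi_0$ to the hom-categories of $\cH(X)$.

\begin{lemma}\label{lemma presentation}
There is a natural equivalence of categories $hX\ra\hocolim^{\cO}_\cL X$.
\end{lemma}

\begin{proof}
Consider the morphisms for which $\varphi$ is bijective, each $c_j$ is the unit $1\in\cO(1)$, and $\lambda$, $\alpha$, $\chi$ are identities. They form a subgroupoid, which has at most one morphism between any two objects since $\cO$ is $\Sigma$-free. Collapsing it gives an equivalence $hX\ra H$. The category $H$ is an $\cO$-algebra, by operadic composition in the entries $a$ and $\alpha$ and concatenation in the others.

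Put $k_l(x)=(1;l,x)$. The morphisms $(c;(l,\ldots,l),x)\ra(1;l,c(x))$ and $(1;l,x)\ra(1;l',\lambda x)$ in which $\alpha$ and $\chi$ are identities make $k$ a lax cocone. The naturality of the former in $c$ holds because of the $2$-cells. Given any lax cocone $k'$, send $(a;l,x)$ to $a(k'x)$, and send $(\varphi,\lambda,c,\alpha,\chi)$ to
$$a(k'x)\ra a(k'\lambda x)\xrightarrow{\alpha}b\big(c(k'\lambda x)\big)\xrightarrow{b(\bar k')}b\big(k'c(\lambda x)\big)\xrightarrow{b(k'\chi)}b(k'x').$$
This is invariant under $2$-cells because $\bar k'$ is natural in $c$. It preserves composition and identities by the axioms for a lax cocone, and it commutes with the action of $\cO$. We get a strict morphism out of $H$ taking $k$ to $k'$. It is the only one, because for $k'=k$ the displayed composite is the given morphism of $H$. Thus $k$ is the universal lax cocone.
\end{proof}

Let $\cH_t(X)$ be the category with the objects of $\cH(X)$ whose morphisms are the $t$-simplices in the nerves of the hom-categories. Let $DX$ be the diagonal of the bisimplicial set $N_s\cH_t(X)$.

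\begin{lemma}\label{lemma D}
The functor $D$ takes objectwise weak equivalences to weak equivalences. The natural map $DX\ra NhX$ is $2$-connected, and it is a weak equivalence if $\cO$ satisfies the weak factorization condition.
\end{lemma}

\begin{proof}
Let $*$ be the terminal diagram. A morphism of $\cH_t(X)$ amounts to a morphism of $\cH_t(*)$, with underlying chain $c^0\ra\cdots\ra c^t$, together with the entry $\chi$ of its last vertex. Hence $\cH_t(X)$ is the Grothendieck construction of the functor $\cH_t(*)\ra\Cat$ which takes $(a;l)$ to $\prod_iX(l_i)$, and on which a morphism acts by $x\mapsto(c^t_j(\lambda x))_j$. The Grothendieck construction preserves objectwise weak equivalences \cite[Theorem~1.2]{Tho79}. This proves the first claim.

For fixed $s$, the map $N_s\cH_\bullet(X)\ra N_shX$ is the projection of
$$\coprod_{u_0,\ldots,u_s}\ \prod_{i=1}^sN\big(\cH(X)(u_{i-1},u_i)\big)$$
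onto its set of components. It is an isomorphism for $s=0$ and $1$-connected for all $s$. A map of bisimplicial sets which is $(2-s)$-connected in each degree $s$ has a $2$-connected realization \cite[Lemma~2.4]{ERW19}. This proves the second claim.

For the last claim it suffices to show that the hom-categories have cofiltered, and hence weakly contractible, components. A category has cofiltered components if and only if every cospan can be completed to a commutative square and every parallel pair is equalized by some morphism. Both properties pass from the base of a discrete fibration to its total category, by the existence and uniqueness of lifts. For fixed $\varphi$ and $\lambda$, the functor $(c,\alpha,\chi)\mapsto(c,\alpha)$ is a discrete fibration over $\cC(a,b,\varphi)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem main}]
Part (i) is Proposition~\ref{prop cellular} for the cellular diagram $QX$.

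For (ii), consider the square
$$\xymatrix{DQX\ar[r]\ar[d]_{Dq}&NhQX\ar[d]^{Nhq}\\ DX\ar[r]&NhX.}$$
By Lemma~\ref{lemma D}, the left map is a weak equivalence and the horizontal maps are $2$-connected. Hence $Nhq$ is $2$-connected. Under the weak factorization condition the horizontal maps are weak equivalences, and then so is $Nhq$. By Lemma~\ref{lemma presentation} the same statements hold for $N(\hocolim^{\cO}_\cL q)$. They carry over to $\tau_X$ by (i) and the identity
$$\tau_X\circ\hocolim^{N\cO}_\cL Nq=N(\hocolim^{\cO}_\cL q)\circ\tau_{QX}.$$

For (iii) we first compute $hX$. It has a single object $o$ of arity zero, whose endomorphisms form the group $\Gamma$. Let $H_+$ be the full subcategory on the other objects. There are no morphisms from $H_+$ to $o$. The $1$-cells from $o$ to an object of arity $n\geq1$ are the elements $\alpha\in\Gamma$, and each $\gamma\in\Gamma^n$ is a $2$-cell from $\alpha$ to $\alpha+\sum_j\gamma_j$. So $o$ has exactly one morphism to each object of $H_+$, and $NhX$ is the join $N\Gamma\star NH_+$. Any two objects of $H_+$ map to their concatenation, with $\varphi$ an inclusion and each $c_j$ the unique object of arity one or zero. Thus $H_+$ is connected. A join of two connected spaces is $2$-connected, which proves the claim about the target.

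The source is weakly equivalent to the coproduct $Z\sqcup Z$, where $Z$ is a cofibrant and weakly contractible $N\cO$-algebra. The initial $N\cO$-algebra is the simplicial abelian group $K=N\Gamma$. Embed it in a contractible simplicial abelian group $E$. Then $E$ is an $N\cO$-algebra, where $(b,g)\in N\br(k)\times K$ acts by
$$(e_1,\ldots,e_k)\mapsto g+e_1+\cdots+e_k.$$
The quotient group $E/K$ is a quotient algebra, and $\{0\}$ is a subalgebra of it. Since $E\ra*$ is a trivial fibration, there is an algebra map $Z\ra E$. It is a map under $K$, so $K\ra Z$ is injective.

Let $v\co Z\sqcup Z\ra E/K$ be the algebra map given by $Z\ra E\ra E/K$ on the first summand and by zero on the second summand $Z_2$. The latter is a retract of $Z\sqcup Z$, so we may view it as a subobject. The inclusion of the first summand and $v$ induce
$$\pi_2(Z,K)\ra\pi_2(Z\sqcup Z,Z_2)\ra\pi_2(E/K)\cong\Gamma .$$
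This composite agrees with $\pi_2(Z,K)\ra\pi_2(E,K)\ra\pi_2(E/K)$. It is an isomorphism, because $Z$ and $E$ are weakly contractible and $E\ra E/K$ is a fibration with fibre $K$. Since $Z_2$ is weakly contractible, $\pi_2(Z\sqcup Z)\cong\pi_2(Z\sqcup Z,Z_2)$, and this group surjects onto $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem model}]
Choose a map from $\ob\cO$ to a $\Sigma$-free operad of sets $\mathcal A$ such that $\mathcal A(0)$ is a point. The functor $\ob$ preserves products and colimits, so $\ob\cO_X=(\ob\cO)_{\ob X}$ for every algebra $X$. The unique map $\ob X\ra\mathcal A(0)$ induces an operad map $\ob\cO_X\ra\mathcal A$. Hence every enveloping operad $\cO_X$ is $\Sigma$-free.

(i) We transfer the model structure of $\cS$ along the adjunction $(F\kappa,G)$. Weak equivalences are closed under transfinite composition. By \cite[Theorem~11.3.2]{Hir03} it therefore suffices to show that $X\ra X\sqcup_{FA}FB$ is a weak equivalence whenever $A\subseteq B$ is the image under $\kappa$ of a horn inclusion. With $\cP=\cO_X$, the nerve of this map is
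$$(N\cP)[NA,NA]\ra(N\cP)[NB,NA]\ra N(\cP[B,A]).$$
Since $NA\ra NB$ is a weak equivalence, the first arrow is one by Lemma~\ref{lemma simplicial}. The second is one by Proposition~\ref{prop key}. Right properness is inherited from $\cS$, because $G$ preserves pullbacks.

(ii) The functor $G\co\OCat\ra\OS$ preserves limits and filtered colimits, so it has a left adjoint $\Lambda$, and $\Lambda F\cong F\kappa$. It creates fibrations and weak equivalences. It remains to show that the unit $Z\ra G\Lambda Z$ is a weak equivalence for cofibrant $Z$.

Up to a retract, $Z$ is the colimit of a sequence with $Z^0$ initial and $Z^{n+1}=Z^n\sqcup_{FK}FK'$, where $K\subseteq K'$ is a coproduct of boundary inclusions. Then $\Lambda Z^{n+1}$ is a Dwyer extension of $\Lambda Z^n$ along $\kappa K\subseteq\kappa K'$, and $(K',K)\ra(G\kappa K',G\kappa K)$ is a weak equivalence on both terms. By Lemma~\ref{lemma strong} and induction, each unit $Z^n\ra G\Lambda Z^n$ is a strong equivalence. Passing to the colimit proves the claim.

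(iii) By Theorem~\ref{theorem main}(i), $\hocolim^{\cO}_\cL Q$ preserves weak equivalences. The small object argument for the projective model structure on $(\OCat)^\cL$ gives a functorial cofibrant replacement $Y\ra X$, where $Y$ is cellular and each $S_{n,i}$ is a coproduct of functors $\cL(l,-)$. Consider the natural maps
$$\hocolim^{\cO}_\cL QX\xleftarrow{\ \sim\ }\hocolim^{\cO}_\cL QY\ra\hocolim^{\cO}_\cL Y\ra\Phi Y\ra\colim_\cL Y.$$
The second is a weak equivalence by Proposition~\ref{prop cellular} applied to $QY$ and $Y$, and the third is one by Lemma~\ref{lemma sharp}.

For the last map, note that $\int\cL(l,-)=l/\cL$ is contractible. So $\int A_n\ra\colim_\cL A_n$ and $\int B_n\ra\colim_\cL B_n$ are weak equivalences, and they remain so after applying $F$. Both $\Phi Y^n$ and $\colim_\cL Y^n$ are built by Dwyer extensions along these pairs of categories. Proposition~\ref{prop pushout} and induction show that $\Phi Y^n\ra\colim_\cL Y^n$ is a weak equivalence for every $n$, and we pass to the colimit. Finally, under the weak factorization condition $\hocolim^{\cO}_\cL q$ is a weak equivalence, as shown in the proof of Theorem~\ref{theorem main}(ii).
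\end{proof}

\end{document}
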